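# Fourier's law, Joule heating and uphill diffusion in an open chain of anharmonic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an unpinned chain of anharmonic oscillators with a heat bath and a constant force at each end. The potential is any smooth function whose second derivative is bounded above and below by positive constants and whose higher derivatives are bounded. The Hamiltonian dynamics is perturbed by sufficiently frequent collisions, which conserve energy and act only on the momenta. Their efficiency depends on the stiffness of the springs in a way that makes the system of gradient type. For arbitrary boundary temperatures and forces, we compute the stationary current exactly and prove that the stationary state is in local equilibrium at every point, with a parabolic temperature profile. This establishes Fourier's law, interior heating and uphill diffusion for a nonlinear chain arbitrarily far from equilibrium. We also derive the nonlinear diffusive system for stretch and energy as a hydrodynamic limit.

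## 1. Introduction

A chain of oscillators between two heat baths is the standard test case for Fourier's law [BLR]. When a second conserved quantity diffuses together with the energy, a boundary force can heat the interior above both baths and drive energy from the cold end to the hot one. These effects were seen numerically for rotors in [ILOS].

Komorowski, Olla and Simon [KOS1] proved them for a harmonic chain with random exchange of momenta, building on [BO1]. They obtained the mean energy profile for one value of the noise strength, and suggested that this behaviour is universal. The equations expected for anharmonic chains are written down in [Ol].

The rigorous non-equilibrium theory of such chains has remained harmonic [Be, KOS2, KOS3]. For anharmonic chains with velocity flips, Bernardin and Olla [BO2] found the stationary tension profile. They left open whether the energy per particle is bounded and whether the current is of order $1/n$. Olla and Sasada [OS] obtained the equilibrium energy fluctuations, with a noise that also moves the positions.

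The recent paper [KOS3] describes the two obstacles away from equilibrium. The energy current is not of gradient type, and it grows as fast as the energy, so that entropy bounds do not allow the usual cutoffs. A third obstacle appears in the stationary state: with two conservation laws, the macroscopic system has no comparison principle that would force the limit profile to be deterministic.

We overcome these obstacles for a class of noises adapted to the potential. We prove an exact formula for the current (Theorem 3.1), local equilibrium with explicit profiles (Theorem 3.2), and the hydrodynamic limit (Theorem 3.4). There is no smallness assumption on the temperature difference or on the forces. To our knowledge, these are the first results of this kind for an anharmonic chain with an energy-conserving noise.

The restriction lies in the noise. Collisions occur at a constant rate, which must be large enough, and the probability that a collision exchanges energy is a prescribed affine function of $V''(r)$. This probability is constant only for harmonic springs. We do not treat a position-independent noise with anharmonic springs, nor potentials with unbounded $V''$.

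The proofs have three main ingredients.

1. The anharmonic part of the Hamiltonian current has the same form as a collision current, so the two can be made to cancel. The resulting fluctuation-dissipation relation extends those of [BO1, KOS1]. Choosing rates so as to obtain a gradient system is a classical device for lattice gases [KLS, ELS].
2. We exclude concentration of energy using second moments only. A recursion over scales handles the kinetic energy. A virial identity handles the potential energy and also gives the two-block estimate for the tension. The general scheme is that of [GPV], and the identification of Gibbs states follows [FFL].
3. The limiting random temperature obeys a local entropy balance, which bounds $E\log T$ from below. The energy balance bounds $ET$ from above, and Jensen's inequality then forces $T$ to be deterministic.

Section 2 defines the model and Section 3 states the results. Section 4 contains the exact computations and identifies the stationary profile, assuming Proposition 4.2. Section 5 gives the a priori bounds, and Section 6 proves that proposition. The non-stationary evolution is treated in Appendix A.

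## 2. Microscopic dynamics and macroscopic behaviour

### 2.1. Open chain of oscillators

Let $V\in C^\infty(\mathbb R)$ have bounded derivatives of all orders $\ge2$, with
$$V(0)=V'(0)=0,\qquad 0<v_-\le V''\le v_+ .$$
A configuration consists of stretches $r_1,\dots,r_n$ and momenta $p_0,\dots,p_n$. Fix temperatures $T_\pm>0$ and tensions $\tau_\pm\in\mathbb R$. For $1\le x\le n$ put
$$\sigma_x=V'(r_x),\qquad V''_x=V''(r_x),\qquad \mathcal E_x=V(r_x)+\tfrac14(p_{x-1}^2+p_x^2).$$
At the ends put $\sigma_0=\tau_-$, $\sigma_{n+1}=\tau_+$, $V''_0=V''_{n+1}=0$, $\mathcal E_0=p_0^2/4$ and $\mathcal E_{n+1}=p_n^2/4$. The Hamiltonian is $H=\sum_{x=0}^{n+1}\mathcal E_x$.

The generator is
$$L=A+\frac\gamma2\sum_{x=1}^nS_x+\frac\gamma2\tilde S,$$
where
$$A=\sum_{x=1}^n(p_x-p_{x-1})\partial_{r_x}+\sum_{x=0}^n(\sigma_{x+1}-\sigma_x)\partial_{p_x},\qquad 
\tilde S=T_-\partial_{p_0}^2-p_0\partial_{p_0}+T_+\partial_{p_n}^2-p_n\partial_{p_n},$$
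$$S_x=\alpha(r_x)K_x+(1-\alpha(r_x))\Pi_x-I .$$
Here $K_x$ averages over a uniform rotation of $(p_{x-1},p_x)$, and $\Pi_x$ averages over multiplication of this pair by a random sign. Thus each bond collides at rate $\gamma/2$. With probability $\alpha(r_x)$ the collision redistributes the kinetic energy of the pair, and otherwise it only randomizes a sign.

Throughout the paper $\gamma,\kappa>0$ and $\alpha$ satisfy
$$\frac{v_+}{\gamma}<\kappa\le\frac\gamma8+\frac{v_-}{2\gamma},\qquad 
\alpha(r)=\frac4\gamma\Big(2\kappa-\frac{V''(r)}\gamma\Big).\tag{2.1}$$
Then $0<\inf\alpha\le\sup\alpha\le1$. Such a $\kappa$ exists whenever $\gamma^2>8v_+-4v_-$.

Set $c_x=\gamma\alpha(r_x)/4=2\kappa-V''_x/\gamma$. The energy flows due to the noise are
$$q_x=\frac{c_x}2(p_{x-1}^2-p_x^2)\quad(1\le x\le n),\qquad q_0=\frac\gamma2(T_--p_0^2),\qquad q_{n+1}=\frac\gamma2(p_n^2-T_+).$$
With $g_x=\frac12p_x(\sigma_x+\sigma_{x+1})$ we have $L\mathcal E_x=j_{x-1}-j_x$ for $0\le x\le n+1$, where
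$$j_x=-g_x+\tfrac12(q_x+q_{x+1})\quad(0\le x\le n),\qquad j_{-1}=q_0-\tau_-p_0,\qquad j_{n+1}=q_{n+1}-\tau_+p_n.$$

Between collisions the process is a diffusion with Lipschitz drift and additive noise, and collisions preserve $H$. Hence it is Feller. Dynkin's formula holds for initial laws of finite energy and smooth $f$ with $|f|+|Lf|\le C_n(1+H)$. We write $\langle\cdot\rangle_t$ for the expectation at microscopic time $n^2t$. Constants $C$ do not depend on $n$.

### 2.2. Macroscopic equations

Let $\Omega$ be the space of sequences $((r_y)_{y\ge1},(p_y)_{y\ge0})$, and let $\theta_x$ be the shift. The Gibbs measure $\nu_{T,\tau}$ is the product measure on $\Omega$ whose one-site density is proportional to $\exp\{-(p^2/2+V(r)-\tau r)/T\}$.

Denote by $r(T,\tau)$, $e(T,\tau)$ and $s(T,\tau)$ the mean stretch, the mean energy and the entropy per site. The map $(T,\tau)\mapsto U=(r,e)$ is a diffeomorphism onto an open set $\mathcal U$, and $T\,ds=de-\tau\,dr$. Put
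$$\Psi=\kappa T+\frac{\tau^2}{2\gamma},\qquad W=\Big(\frac\tau\gamma,\Psi\Big),\qquad \Psi_\pm=\Psi(T_\pm,\tau_\pm).$$
The macroscopic system is
$$\partial_tr=\frac1\gamma\partial_u^2\tau,\qquad \partial_te=\partial_u^2\Big(\kappa T+\frac{\tau^2}{2\gamma}\Big),\qquad 
(T,\tau)(t,0)=(T_-,\tau_-),\quad (T,\tau)(t,1)=(T_+,\tau_+).\tag{2.2}$$
In short, $\partial_tU=\partial_u^2W$. For any profile, with $\nabla s=(-\tau/T,1/T)$,
$$\nabla s\cdot\partial_uW=\kappa\,\partial_u\log T,\qquad 
-\partial_u(\nabla s)\cdot\partial_uW=\mathcal D:=\kappa(\partial_u\log T)^2+\frac{(\partial_u\tau)^2}{\gamma T}.\tag{2.3}$$
Classical solutions therefore satisfy $\partial_ts=\kappa\,\partial_u^2\log T+\mathcal D$.

### 2.3. Stationary non-equilibrium states

The time-independent solution of (2.2) is
$$\tau_{\rm ss}(u)=\tau_-+(\tau_+-\tau_-)u,\qquad 
T_{\rm ss}(u)=T_-+(T_+-T_-)u+\frac{(\tau_+-\tau_-)^2}{2\gamma\kappa}\,u(1-u).\tag{2.4}$$
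The function $\Psi_{\rm ss}=\Psi(T_{\rm ss},\tau_{\rm ss})$ is affine. The parabola has the form found in [KOS1] for harmonic springs. The stretch and energy profiles depend on $V$ through the equation of state.

Stationary states exist and have finite energy, by Proposition 5.1. We write $\langle\cdot\rangle_{\rm ss}$ for the expectation in any one of them. Uniqueness is not needed.

## 3. Main results

**Theorem 3.1 (Stationary currents).** *For every $n$ and every admissible index $x$,*
$$\langle p_x\rangle_{\rm ss}=\frac{\tau_+-\tau_-}{\gamma(n+1)},\qquad 
\langle\sigma_x\rangle_{\rm ss}=\tau_{\rm ss}\Big(\frac x{n+1}\Big),\qquad
\langle j_x\rangle_{\rm ss}=J_n:=\frac{\kappa(T_--T_+)}{n+4\kappa/\gamma}-\frac{\tau_+^2-\tau_-^2}{2\gamma(n+1)}.$$

A continuous function $f(r_1,\dots,r_k,p_0,\dots,p_k)$ has *quadratic growth* if $|f|\le C(1+\mathcal E_1+\dots+\mathcal E_k)$. For such $f$ and $G\in C[0,1]$, write
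$$Z_n(Gf)=\frac1n\sum_{x=0}^{n-k}G(x/n)\,\theta_xf .$$

**Theorem 3.2 (Stationary profiles and local equilibrium).** *For all $T_\pm>0$, all $\tau_\pm\in\mathbb R$ and every $f$ of quadratic growth,*
$$\max_{0\le x\le n-k}\big|\langle\theta_xf\rangle_{\rm ss}-\nu_{T_{\rm ss}(x/n),\tau_{\rm ss}(x/n)}(f)\big|\xrightarrow[n\to\infty]{}0 .$$
*Moreover, $Z_n(Gf)\to\int_0^1G\,\nu_{T_{\rm ss},\tau_{\rm ss}}(f)\,du$ in $L^1$ of the stationary state, for every $G\in C[0,1]$.*

The next statement follows at once from these two theorems and (2.4).

**Corollary 3.3 (Fourier's law, heating and uphill diffusion).** *The temperature $\langle p_{[nu]}^2\rangle_{\rm ss}$ converges uniformly to $T_{\rm ss}(u)$, and the heat current satisfies*
$$n\big(J_n+\langle\sigma_{[nu]}\rangle_{\rm ss}\langle p_{[nu]}\rangle_{\rm ss}\big)\longrightarrow-\kappa\,T_{\rm ss}'(u).$$
*The maximum of $T_{\rm ss}$ exceeds both bath temperatures if and only if $(\tau_+-\tau_-)^2>2\gamma\kappa|T_+-T_-|$. If $T_->T_+$ and $\tau_+^2-\tau_-^2>2\gamma\kappa(T_--T_+)$, then for large $n$ energy flows from the cold end to the hot end.*

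**Theorem 3.4 (Hydrodynamic limit).** *Let $(\bar T,\bar\tau)\in C^{1,2}([0,t_*]\times[0,1])$, with $\bar T>0$, solve (2.2), and put $\bar U=U(\bar T,\bar\tau)$. Suppose that the initial laws have Lebesgue densities $F_n$ with $\int F_n\log F_n\le Cn$, and that for every $G\in C[0,1]$*
$$\Big\langle\Big|\frac1n\sum_{x=1}^nG(x/n)(r_x,\mathcal E_x)-\int_0^1G\,\bar U(0,u)\,du\Big|\Big\rangle_0\longrightarrow0.\tag{3.1}$$
*Then, for every $t<t_*$ and $G\in C_c(0,1)$, the same empirical average at time $n^2t$ converges in probability to $\int G\,\bar U(t,u)\,du$. Furthermore, for $f$ of quadratic growth and $G\in C[0,1]$,*
$$\int_0^t\Big\langle\Big|Z_n(Gf)-\int_0^1G\,\nu_{\bar T(t',u),\bar\tau(t',u)}(f)\,du\Big|\Big\rangle_{t'}dt'\longrightarrow0 .$$

Local Gibbs states satisfy these hypotheses. The matrix $\partial W/\partial U$ is a product of two positive definite symmetric matrices, so classical solutions exist locally in time for smooth compatible data [Am].

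## 4. The stationary state

### 4.1. Fluctuation-dissipation relation and averages

Put $\lambda=2\kappa/\gamma-1/2$. Define $\phi_0=\Psi_--\lambda q_0$, $\phi_{n+1}=\Psi_++\lambda q_{n+1}$, and
$$\phi_x=\frac{\sigma_x^2+V''_xp_{x-1}p_x}{2\gamma}+\frac{c_x}4(p_{x-1}^2+p_x^2),\qquad1\le x\le n .$$

**Proposition 4.1.** *For $0\le x\le n$,*
$$\gamma p_x=\sigma_{x+1}-\sigma_x-Lp_x,\qquad j_x=\phi_x-\phi_{x+1}+\gamma^{-1}Lg_x .\tag{4.1}$$
*Moreover, $C^{-1}\mathcal E_x\le\phi_x\le C\mathcal E_x$ for $1\le x\le n$, and $\nu_{T,\tau}(\phi_1)=\Psi(T,\tau)$.*

*Proof.* Whatever the value of $\alpha$, we have $S_xp_x=-p_x$ and $S_xp_{x-1}=-p_{x-1}$. So the noise and the baths together damp every momentum at rate $\gamma$. This gives the first identity, and also
$$2Lg_x=\sigma_{x+1}^2-\sigma_x^2+V''_xp_x(p_x-p_{x-1})+V''_{x+1}p_x(p_{x+1}-p_x)-2\gamma g_x .$$
For $1\le x\le n-1$, substitution in $j_x$ yields
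$$j_x-\frac{Lg_x}\gamma-(\phi_x-\phi_{x+1})=\frac{p_x^2}2\Big[\Big(c_{x+1}+\frac{V''_{x+1}}\gamma\Big)-\Big(c_x+\frac{V''_x}\gamma\Big)\Big]=0,$$
since both inner brackets equal $2\kappa$. At $x=0$ the same computation gives
$$j_0-\gamma^{-1}Lg_0=\frac{\tau_-^2}{2\gamma}+\kappa p_0^2+\frac{q_0}2-\phi_1=\phi_0-\phi_1 .$$
The case $x=n$ is symmetric.

Next,
$$\phi_x\ge\frac{\sigma_x^2}{2\gamma}+\frac12\Big(\kappa-\frac{v_+}\gamma\Big)(p_{x-1}^2+p_x^2),$$
which gives the comparison with $\mathcal E_x$. Finally, integration by parts gives $\nu(\sigma_1^2)=\tau^2+T\nu(V''_1)$, and hence $\nu(\phi_1)=\Psi$. ∎

For weights $w_0,\dots,w_{n+1}$, write $\nabla w_x=w_{x+1}-w_x$ and $\Delta w_x=\nabla w_x-\nabla w_{x-1}$. Define
$$\mathcal R[w]=\sum_{x=1}^nw_xr_x-\frac1\gamma\sum_{x=0}^n\nabla w_x\,p_x,\qquad 
\mathcal E[w]=\sum_{x=0}^{n+1}w_x\mathcal E_x-\frac1\gamma\sum_{x=0}^n\nabla w_x\,g_x .$$
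Summation by parts in (4.1) gives
$$L\mathcal R[w]=\frac1\gamma\Big(\sum_{x=1}^n\Delta w_x\,\sigma_x+\nabla w_0\,\tau_--\nabla w_n\,\tau_+\Big)-w_0p_0+w_{n+1}p_n,\tag{4.2}$$
$$L\mathcal E[w]=\sum_{x=1}^n\Delta w_x\,\phi_x+\nabla w_0\,\phi_0-\nabla w_n\,\phi_{n+1}+w_0j_{-1}-w_{n+1}j_{n+1}.\tag{4.3}$$

*Proof of Theorem 3.1.* By stationarity, $\langle p_x\rangle_{\rm ss}=\bar p$ and $\langle j_x\rangle_{\rm ss}=J$ do not depend on $x$. The first identity in (4.1) gives $\bar p$ and $\langle\sigma_x\rangle_{\rm ss}$. The boundary currents give $\langle q_0\rangle_{\rm ss}=J+\tau_-\bar p$ and $\langle q_{n+1}\rangle_{\rm ss}=J+\tau_+\bar p$. Summing the second identity in (4.1), we get
$$(n+1)J=\Psi_--\Psi_+-\lambda\big(2J+(\tau_-+\tau_+)\bar p\big),$$
whose solution is $J_n$. ∎

Since $\langle\phi_x\rangle_{\rm ss}$ is affine in $x$, we also obtain, uniformly in $x$,
$$\langle\phi_x\rangle_{\rm ss}=\Psi_{\rm ss}(x/n)+O(1/n),\qquad\langle\mathcal E_x\rangle_{\rm ss}\le C .\tag{4.4}$$

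### 4.2. Elements of the proofs of Theorems 3.2 and 3.4

Call a sequence of initial laws *admissible* if either all of them are stationary, or they have densities with $\int F_n\log F_n\le Cn$ and $\langle H\rangle_0\le Cn$. Fix $t_*>0$. Let $\mathbb P_n$, with expectation $\mathbb E_n$, be the joint law of a uniform time $t\in[0,t_*]$ and the configuration at time $n^2t$.

**Proposition 4.2.** *From any subsequence of an admissible sequence one can extract a further subsequence, and find laws $Q_t$ of random profiles $(T,\tau)$, with expectations $E_t$, that have the following properties.*

*(a) For a.e. $t$, $Q_t$-almost surely, $\log T$ and $\tau$ belong to $H^1(0,1)$ and take the boundary values in (2.2). Moreover, $\int_0^{t_*}E_t\int_0^1(e+\mathcal D)\,du\,dt<\infty$.*

*(b) For $f$ of quadratic growth and $G\in C[0,1]$, the variables $Z_n(Gf)$ converge in law under $\mathbb P_n$ to $\int G\,\nu_{T,\tau}(f)\,du$. The convergence is joint with $t$ and with each other.*

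*(c) For $G\in C_c^\infty(0,1)$ and $\zeta\in C_c^\infty(0,t_*)$,*
$$-\int\zeta'E_t\!\int Gs\,du\,dt=\int\zeta\,E_t\!\int\big(G\mathcal D-\kappa G'\partial_u\log T\big)\,du\,dt .\tag{4.5}$$
*If (3.1) holds, one may take $\zeta\in C_c^\infty[0,t_*)$, after adding $-\zeta(0)\int G\,s(\bar U(0,u))\,du$ to the left side.*

*For stationary sequences, $Q_t=Q$ does not depend on $t$.*

The proof occupies Sections 5 and 6. We first show how the proposition determines the stationary profile.

**Proposition 4.3.** *For a stationary sequence, $Q$ is the point mass at $(T_{\rm ss},\tau_{\rm ss})$.*

*Proof.* The averages $Z_n(G\sigma_1)$ are bounded in $L^2$, so (b) and Theorem 3.1 give $E\tau=\tau_{\rm ss}$. By (b), (4.4) and Fatou's lemma, $E\Psi\le\Psi_{\rm ss}$. Therefore, for a.e. $u$,
$$ET(u)+\frac{\operatorname{Var}\tau(u)}{2\gamma\kappa}\le T_{\rm ss}(u).\tag{4.6}$$

By (a), $\partial_u\tau$ is integrable, so $E\partial_u\tau=\tau_+-\tau_-$. The Cauchy–Schwarz inequality and (4.6) give
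$$E\Big[\frac{(\partial_u\tau)^2}{T}\Big]\ge\frac{(\tau_+-\tau_-)^2}{T_{\rm ss}} .$$
Let $z=E\log T$ and $l=\log T_{\rm ss}$. By (c), $-\kappa z''=E\mathcal D\in L^1$. Hence
$$-\kappa z''\ge\kappa z'^2+\frac{(\tau_+-\tau_-)^2}{\gamma T_{\rm ss}},\qquad\text{whereas}\qquad
-\kappa l''=\kappa l'^2+\frac{(\tau_+-\tau_-)^2}{\gamma T_{\rm ss}} .$$
Subtracting, we see that $e^{z+l}(z-l)'$ is nonincreasing. Since $z-l$ vanishes at both ends, it follows that $z\ge l$. Thus
$$\log T_{\rm ss}\le E\log T\le\log ET\le\log T_{\rm ss}.$$
Equality in Jensen's inequality gives $T=T_{\rm ss}$ almost surely. Then (4.6) gives $\tau=\tau_{\rm ss}$. ∎

## 5. Moment and entropy bounds

### 5.1. Energy bounds

Take $w_x=Mn+x(n+1-x)$. Then $|\nabla w_x|\le n$ and $\sum|g_x|\le C(1+H)$. So, for $M$ and $C_0$ large, the function $Y=C_0+n^{-3}\mathcal E[w]$ satisfies
$$1+\frac1{2n^3}\sum_xw_x\mathcal E_x\le Y\le C(1+H/n).\tag{5.1}$$
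In (4.3) we have $\Delta w=-2$, and the terms containing $q_0$ and $q_{n+1}$ add up to $(M-\lambda)n(q_0-q_{n+1})$. With $\mathcal Z=H/n+p_0^2+p_n^2$, Proposition 4.1 therefore gives
$$-C(1+\mathcal Z)\le n^2LY\le C-C^{-1}\mathcal Z .\tag{5.2}$$

**Proposition 5.1.** *Stationary states exist, and all of them satisfy $\langle\mathcal Z\rangle_{\rm ss}\le C$. For an admissible sequence, $\langle Y\rangle_t\le C$ on $[0,t_*]$. There are also times $t_n\in[t_*,t_*+1]$ such that*
$$\langle H\rangle_{t_n}\le Cn,\qquad\int_0^{t_n}\langle\mathcal Z\rangle_t\,dt\le C,\qquad
\Big|\int_0^{t_n}\langle q_0\rangle_t\,dt\Big|+\Big|\int_0^{t_n}\langle q_{n+1}\rangle_t\,dt\Big|\le\frac Cn .$$

*Proof.* By (5.2), from any starting point the time averages of the mean of $\mathcal Z$ have upper limit at most $C$. The Krylov–Bogoliubov argument gives existence. Applying the same bound to $\mathcal Z\wedge N$, integrating against a stationary state and letting $N\to\infty$ gives $\langle\mathcal Z\rangle_{\rm ss}\le C$.

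For an admissible sequence, (5.2) bounds $\langle Y\rangle_t$ and $\int_0^{t_*+1}\langle\mathcal Z\rangle_t\,dt$. We choose $t_n$ accordingly.

Now take $w_x=1-x/(n+1)$. Both $|\mathcal R[w]|$ and $|\mathcal E[w]|$ have mean $O(n)$ at times $0$ and $t_n$. So (4.2) gives $\int_0^{t_n}\langle p_0\rangle_t\,dt=O(1/n)$, and then (4.3) gives the bound for $q_0$. The other end is symmetric. ∎

### 5.2. Entropy production

Let $K_0$ and $K_{n+1}$ resample $p_0$ and $p_n$ from the centred Gaussian laws of variances $T_-$ and $T_+$. For a law $\mu$ with density $F$, let $d_x(\mu)$ be the Hellinger distance between $\mu$ and $\mu K_x$. This is the $L^2$ distance between the square roots of their densities. We write $d_x(t)$ for its value at time $n^2t$.

**Proposition 5.2.** *For an admissible sequence,*
$$\int_0^{t_n}\sum_{x=0}^{n+1}d_x(t)^2\,dt\le\frac Cn .\tag{5.3}$$

*Proof.* Write $\operatorname{Ent}(t)=\int F_t\log F_t$. We claim that, if the initial energy and entropy are finite,
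$$\operatorname{Ent}(t)+\frac{n^2}C\int_0^t\sum_xd_x^2\le\operatorname{Ent}(0)+n^2\int_0^t\Big\langle\frac{q_{n+1}}{T_+}-\frac{q_0}{T_-}\Big\rangle_{t'}dt'.\tag{5.4}$$

Suppose first that $F_0\in C_c^\infty$. The drift has bounded derivatives, and $\sum S_x$ is bounded on each polynomially weighted $C^k$ space. So $F_t$ stays in the Schwartz class. We may differentiate the entropy, replacing $\log F$ by $\log(F+\delta)$ and then letting $\delta\downarrow0$. The contributions are as follows.

- The field $A$ is divergence free and contributes nothing.
- The operators $\Pi_x$ contribute nonpositive terms.
- The operator $K_x$ contributes a positive multiple of $-\int\alpha(r_x)(F-K_xF)(\log F-\log K_xF)$, which is at most $-4(\inf\alpha)\,d_x^2$.
- The left bath contributes $-\langle q_0\rangle/T_-$, minus a multiple of the Fisher information in $p_0$ relative to the Gaussian. By the Gaussian logarithmic Sobolev inequality, this information is at least $d_0^2/C$. The right bath is similar.

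This proves (5.4) for smooth data. For general $F_0$, approximate in $L^1((1+H)\,dr\,dp)$ with converging entropies, and use lower semicontinuity.

Comparison with a Gibbs measure gives $\operatorname{Ent}(t)\ge-\langle H\rangle_t-Cn$. For non-stationary admissible data, (5.3) now follows from (5.4) and Proposition 5.1.

Let $\mu$ be stationary. Since $V''>0$, the iterated brackets of $\partial_{p_0}$ with the drift span all directions. The diffusion between collisions therefore has a transition density [Hö]. Conditioning on the last collision shows that $\mu$ has a density $F$.

Start the process from $\mu(\cdot\mid B_N)$, where $B_N=\{F\le N,\ H\le N\}$. Its density is at most $F/\mu(B_N)$ at all times. Hence, as $N\to\infty$, it converges to $F$ in $L^1((1+H)\,dr\,dp)$, uniformly in time. Divide (5.4) by $t$, and let $t\to\infty$ and then $N\to\infty$. We get
$$\sum_xd_x^2\le C\big(|\langle q_0\rangle_{\rm ss}|+|\langle q_{n+1}\rangle_{\rm ss}|\big)\le C/n .\qquad∎$$

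We record three consequences. First, by the Cauchy–Schwarz inequality,
$$|\langle f-K_xf\rangle|\le2d_x\langle f^2+K_x(f^2)\rangle^{1/2}.\tag{5.5}$$

Second, an orthogonal transformation of $(p_{z-1},p_z)$ leaves $K_zF$ invariant, so it moves $\sqrt F$ by at most $2d_z$ in $L^2$. Composing with adjacent transpositions, we find that an orthogonal transformation of $(p_x,p_y)$, with $x<y$, moves the law by a Hellinger distance at most
$$4\sum_{x<z\le y}d_z .\tag{5.6}$$
By convexity, the same bound holds for mixtures of such transformations.

Third, the law of $p_0$, averaged over $[0,t_n]$, converges to a Gaussian by (5.3). Its second moment converges as well, by Proposition 5.1. Hence
$$p_0^2\ \text{ and }\ p_n^2\ \text{ are uniformly integrable under }\mathbb P_n.\tag{5.7}$$

### 5.3. Tails of the kinetic energy

**Proposition 5.3.** *For every $\Lambda\ge1$ there is $C_\Lambda$ such that, for all $M\ge1$,*
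$$N(M):=\frac1n\sum_{x=0}^n\mathbb P_n(p_x^2>M,\ H\le\Lambda n)\le\frac{C_\Lambda}{M^2}.$$

*Proof.* Let $B_{xy}=\{p_x^2>M/4,\ p_y^2>M/4,\ H\le\Lambda n\}$. If $p_x^2>M$ and $H\le\Lambda n$, a uniform rotation of $(p_x,p_y)$ brings the configuration into $B_{xy}$ with probability at least $1/3$. By (5.6),
$$\mathbb P_n(p_x^2>M,\ H\le\Lambda n)\le6\,\mathbb P_n(B_{xy})+C|x-y|\;\mathbb E_n\sum_zd_z^2,$$
where $z$ runs over the bonds between $x$ and $y$.

Average over the $k$ sites nearest to $x$, where $1\le k\le n$, and then over $x$. On $\{H\le\Lambda n\}$, at most $8\Lambda n/M$ sites have $p_y^2>M/4$. Using (5.3), we obtain
$$N(M)\le\frac{48\Lambda n}{Mk}\,N(M/4)+C\frac{k^2}{n^2}.$$
For $1536\Lambda\le M\le2\Lambda n$, choose $k=\lceil1536\Lambda n/M\rceil$. Then
$$M^2N(M)\le\tfrac12(M/4)^2N(M/4)+C_\Lambda .$$
Also $N\le2$ always, and $N(M)=0$ for $M>2\Lambda n$. Taking the supremum over $M$ proves the claim. ∎

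## 6. Local equilibrium and entropy balance

We write $\Gamma(F,\Theta)=L(F\Theta)-FL\Theta-\Theta LF$. For $T=0$, let $\nu_{0,\tau}$ be the point mass at $p_y=0$, $V'(r_y)=\tau$. The map $(T,\tau)\mapsto U$ remains injective on $[0,\infty)\times\mathbb R$, because $e=V(r)$ exactly when $T=0$.

### 6.1. Proof of Proposition 4.2(b)

**Lemma 6.1.** *Let $m$ be a law on $\Omega$ with $\sup_ym(r_y^2)<\infty$. Suppose that the momenta are independent centred Gaussians of variance $T\ge0$, independent of the stretches. Suppose also that $m(A[\psi(p_y)h])=0$ for all $y\ge1$, all odd $\psi\in C_c^\infty(\mathbb R)$, and all smooth compactly supported functions $h$ of finitely many stretches. Then $m$ is a mixture of the measures $\nu_{T,\tau}$, $\tau\in\mathbb R$.*

*Proof.* For a Gaussian, $m(p\psi(p))=Tm(\psi'(p))$. Choose $\psi$ with $m(\psi'(p))\ne0$. The hypothesis then says that $m(\sigma_yh-T\partial_{r_y}h)$ does not depend on $y$. By a cutoff, this extends to bounded local $h$ with bounded gradient.

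Let $\hat\tau_N=N^{-1}\sum_{y\le N}\sigma_y$, and take $h=h_0\,\chi(\hat\tau_N)$ with $h_0$ and $\chi$ smooth and compactly supported. Comparing a fixed $y$ with the average over $y\le N$ gives
$$m\big[\big((\sigma_y-\hat\tau_N)h_0-T\partial_{r_y}h_0\big)\chi(\hat\tau_N)\big]=O(1/N).$$
The variables $\hat\tau_N$ are bounded in $L^2$. Pass to a joint limit in law of the configuration and $\hat\tau_N$. Conditionally on the limit $\hat\tau$, the law $\varrho$ of $(r_1,\dots,r_k)$ solves $T\partial_{r_y}\varrho=-(\sigma_y-\hat\tau)\varrho$ for each $y\le k$. It is therefore the marginal of $\nu_{T,\hat\tau}$. ∎

Regard $Z_n$ as the random measure $n^{-1}\sum_{x<n}\delta_{(x/n,\theta_x\omega)}$ on $[0,1]\times\Omega$, where the configuration $\omega$ is extended by zeros. Put $X_n=n^{-1}\sum_{x=1}^n\sigma_xr_x$. By Proposition 5.1, along a subsequence, $(t,Z_n,H/n,X_n)$ converges in law to some $(t,Z,\mathsf h,X)$. Denote the limiting expectation by $\mathbb E$.

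We can write $Z=du\otimes m_u$, where the $m_u$ are shift invariant and $\mathbb E\int m_u(\mathcal E_1)\,du<\infty$. For continuous local $f$ of at most linear growth, $Z_n(Gf)$ converges jointly to $Z(Gf)$. Almost sure statements below are obtained from countable dense families of test functions.

*Step 1. Spherical symmetry.* Let $f$ be bounded, continuous and local. Put $f_x=\theta_x(f-K_yf)$ and $F=n^{-1}\sum_xG(x/n)f_x$. Since $K_{x+y}f_x=0$, and a collision changes $F$ by $O(1/n)$, we have $K_{x+y}(f_xF)=O(1/n)$. By (5.5) and (5.3), $\mathbb E_nF^2\to0$.

Thus $m_u$ is invariant under every $K_y$, and hence under all orthogonal transformations of finitely many momenta. By Schoenberg's theorem [Ki], an infinite sequence with this invariance is a mixture of i.i.d. centred Gaussian sequences. We apply it conditionally on the stretches, and call the mixing variance $\hat T$.

*Step 2. The temperature.* Let $h(p)=e^{-p^2}$. For $1\le j\le\delta n$, (5.6) and (5.3) give
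$$\big|\mathbb E_n\,h(p_x)\big(h(p_{x+1})-h(p_{x+j})\big)\big|\le C\sqrt\delta .$$
Average over $x$ and $j$, and let $n\to\infty$ and then $\delta\to0$. This gives
$$\mathbb E\int m_u\big(h(p_0)h(p_1)\big)\,du=\mathbb E\int m_u\big(h(p_0)\big)^2\,du .$$
So $(1+2\hat T)^{-1/2}$ has zero variance under $m_u$, and $\hat T$ equals a constant $T(u)$. In particular, under $m_u$ the momenta are independent of the stretches.

*Step 3. Gibbs property.* Let $f=\psi(p_y)h$ be as in Lemma 6.1, and let $F=Z_n(Gf)$ with $G\in C_c(0,1)$. Then $F$ is bounded, and $F\to0$ in probability by Step 1. Let $\Theta$ be a smooth compactly supported function of $t$ and of finitely many $Z_n(G_if_i)$, with $G_i\in C_c(0,1)$ and $f_i\in C_c^\infty$.

Dynkin's formula gives $\mathbb E_nL(F\Theta)=O(n^{-2})$. Moreover, $\Gamma(F,\Theta)=O(1/n)$, and $L\Theta$ is bounded in $L^2$. Hence $\mathbb E_n[\Theta LF]\to0$. By Step 1 the collision terms have zero mean under $m_u$, so $m_u(Af)=0$. Lemma 6.1 now gives
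$$m_u=\int\nu_{T(u),\tau}\,\pi_u(d\tau)$$
for some probability measures $\pi_u$.

*Step 4. A virial identity.* Split $\{1,\dots,n\}$ into $\ell$ consecutive blocks $B=\{a+1,\dots,b\}$ of almost equal length. Let $\bar r_B$ and $\bar\sigma_B$ denote block averages. Put
$$w_x=\sum_{y=a+1}^x(r_y-\bar r_B),\qquad F=\frac1n\sum_B\sum_{a<x<b}p_xw_x .$$
Let $\hat p_x$ be the linear interpolation between $p_a$ and $p_b$. Since $w_a=w_b=0$ and $Aw_x=p_x-\hat p_x$,
$$LF=\frac1n\sum_B\sum_{a<x<b}p_x(p_x-\hat p_x)-X_n+\frac1n\sum_B|B|\,\bar\sigma_B\bar r_B-\gamma F .\tag{6.1}$$

Let $\Theta=\chi(H/n)$, with $\chi\ge0$ smooth and supported in $[0,\Lambda]$. Constants in this step may depend on $\chi$. Collisions preserve $\Theta$, and $F$ does not involve $p_0$ or $p_n$. Thus $\Gamma(F,\Theta)=0$.

On $\{H\le\Lambda n\}$ we have $|w_x|+|F|\le Cn/\sqrt\ell$. Also $|L\Theta|\le C(1+p_0^2+p_n^2)/n$. Dynkin's formula therefore gives
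$$|\mathbb E_n\Theta LF|\le C/\sqrt\ell+o(1).$$

Next, $K_x$ annihilates $\Theta p_xw_x$. By (5.5) and (5.3),
$$|\mathbb E_n\Theta F|\le\frac C{\sqrt\ell}\Big(\mathbb E_n\sum_xd_x^2\Big)^{1/2}(\Lambda n)^{1/2}\le\frac C{\sqrt\ell}.$$
For $a<x<b$, the operator $K_{x+1}$ annihilates $\Theta p_ap_x$, and $K_x$ annihilates $\Theta p_xp_b$. The same estimate, with $\sum_{x,y}p_x^2p_y^2\le(2\Lambda n)^2$, shows that the terms containing $\hat p_x$ contribute $O(n^{-1/2})$.

Finally, by Proposition 5.3 and the tightness of $H/n$, the average $n^{-1}\sum p_x^2$ converges jointly to $\int T\,du$. Omitting the block endpoints does not change this limit.

Multiply (6.1) by $\Theta$, take expectations, and let $n\to\infty$ and then $\ell\to\infty$. We obtain
$$\mathbb E\,\chi(\mathsf h)\Big[X-\int\big(T(u)+m_u(\sigma_1)m_u(r_1)\big)\,du\Big]=0 .$$
Since $\nu_{T,\tau}(\sigma_1r_1)=T+\tau\,r(T,\tau)$, the bracket equals
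$$\Big(X-\int m_u(\sigma_1r_1)\,du\Big)+\int\operatorname{Cov}_{\pi_u}\big(\tau,\,r(T(u),\tau)\big)\,du .$$
The first term is nonnegative by Fatou's lemma. The second is nonnegative because $r(T,\cdot)$ is strictly increasing. As $\chi$ is arbitrary, both terms vanish almost surely. Hence $\pi_u$ is a point mass $\delta_{\tau(u)}$, and $X=\int m_u(\sigma_1r_1)\,du$.

We have shown that the empirical average of $\sigma_xr_x+p_x^2$ loses no mass in the limit. Since $\sigma_xr_x$ is comparable to $V(r_x)$,
$$\lim_{M\to\infty}\limsup_n\ \mathbb P_n\Big(\frac1n\sum_x\mathcal E_x1_{\{\mathcal E_x>M\}}>\delta\Big)=0\qquad\text{for every }\delta>0.\tag{6.2}$$
Part (b) follows by truncation, with $Q_t$ the conditional law of $(T,\tau)$ given $t$. For stationary sequences, $t$ is independent of the configuration, so $Q_t$ does not depend on $t$. We also get $\mathsf h=\int e\,du$ and $\mathbb E\int e\,du<\infty$.

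### 6.2. Proof of Proposition 4.2(a)

We use random test functions $G(u)=\sum_jG_j(u)\Theta_j$, where the sum is finite and $G_j\in C^\infty[0,1]$. Each $\Theta_j$ is a smooth compactly supported function of $t\in(0,t_*)$, of $H/n$, and of finitely many averages $n^{-1}\sum\rho_i(x/n)(r_x,\mathcal E_x)$ with $\rho_i\in C_c^\infty(0,1)$.

The limits of these variables determine $(t,T,\tau)$. So the limiting test functions are dense in the $L^2$ spaces used below. For some $\Lambda$, the function $G$ vanishes unless $H\le\Lambda n$. A collision on bond $x$ changes it by $O(\mathcal E_x/n^2)$.

*Temperature.* Let $h(p)$ be $\log|p|$ truncated to $[-M,M]$, and put $a_M(T)=\nu_{T,\tau}(h(p_0))$. The variance of $h(p_0)$ is at most that of the logarithm of the modulus of a standard Gaussian. This bound is uniform in $T$ and $M$.

Set $f_x=G(x/n)(h(p_x)-h(p_{x-1}))$. Then $\sum_x|K_xf_x|=O(1/n)$. By (5.5), (5.3) and part (b),
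$$\limsup_n\Big|\mathbb E_n\sum_{x=1}^nf_x\Big|\le C\Big(\mathbb E\int G^2du\Big)^{1/2},$$
with $C$ independent of $G$ and $M$. Sum by parts, and treat the boundary terms by (5.5) with $K_0$ and $K_{n+1}$. We get
$$\Big|\mathbb E\Big[G(1)a_M(T_+)-G(0)a_M(T_-)-\int G'a_M(T)\,du\Big]\Big|\le C\Big(\mathbb E\int G^2du\Big)^{1/2}.$$

By the Riesz representation theorem, $a_M(T)$ belongs almost surely to $H^1$ and has boundary values $a_M(T_\pm)$. Moreover, $\mathbb E\int(\partial_ua_M(T))^2\le C^2$. As $M\to\infty$, $a_M(T)$ tends to $\frac12\log T$ plus a constant. Fatou's lemma gives $T>0$, $\log T\in H^1$, the boundary values of $T$, and $\mathbb E\int(\partial_u\log T)^2<\infty$.

*Tension.* Let $P_j=\sum_{x=0}^nG_j(x/n)p_x$. We claim that $\mathbb E_n\Theta_jLP_j\to0$. This follows from three estimates.

- Dynkin's formula gives $\mathbb E_nL(\Theta_jP_j)=O(1/n)$.
- On $\{H\le\Lambda n\}$ we have $|\Gamma(\Theta_j,P_j)|\le Cn^{-2}\sum\mathcal E_x^{3/2}+C(|p_0|+|p_n|)/n=O(n^{-1/2})$. Outside this set it vanishes.
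- By the conservation laws, $n|L\Theta_j|\le C(1+p_0^2+p_n^2)1_{\{H\le\Lambda n\}}$. On this set $P_j/n$ is bounded, and it tends to zero in probability. So $\mathbb E_nP_jL\Theta_j\to0$, by (5.7).

The first identity in (4.1) now gives
$$\mathbb E_n\sum_{x=0}^nG(x/n)(\sigma_{x+1}-\sigma_x)=\gamma\,\mathbb E_n\sum_{x=0}^nG(x/n)p_x+o(1).$$
Apply (5.5) to each term on the right, using $K_x$, or $K_1$ when $x=0$. The errors $K_x(G(x/n)p_x)$ add up to $O(n^{-1/2})$. Summing by parts on the left and using (b), we find
$$\Big|\mathbb E\Big[G(1)\tau_+-G(0)\tau_--\int G'\tau\,du\Big]\Big|\le C\Big(\mathbb E\int G^2T\,du\Big)^{1/2}.$$
Apply the Riesz theorem in the $L^2$ space with weight $T$. It shows that $\tau$ is absolutely continuous, has boundary values $\tau_\pm$, and satisfies $\mathbb E\int(\partial_u\tau)^2/T<\infty$. Since $T$ is almost surely continuous, $\tau\in H^1$. ∎

### 6.3. Proof of Proposition 4.2(c)

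Put $\hat e=1+e$. We need thermodynamic estimates that are uniform over all states.

**Lemma 6.2.** *The energy $e$ is comparable to $T+\tau^2$, and $|s-\log T|\le C$. Along any $H^1$ profile,*
$$|U|+|W|\le C\hat e,\qquad|\partial_us|\le C\sqrt{\mathcal D},\qquad|\partial_uU|+|\partial_uW|\le C\hat e\sqrt{\mathcal D}.$$

*Proof.* Let $\hat H$ be $p^2/2+V(r)-\tau r$ minus its minimum. It is comparable to $p^2+(r-r_\tau)^2$, where $V'(r_\tau)=\tau$. Hence $\int e^{-\hat H/T}$ is comparable to $T$, and $\nu(\hat H^k)\le C_kT^k$. This gives $|s-\log T|\le C$. The comparison for $e$ follows from $\nu(\sigma_1^2)=\tau^2+T\nu(V''_1)$. The derivative bounds follow from
$$dr=\frac{\operatorname{Var}r}{T}\,d\tau+\frac{\operatorname{Cov}(r,\hat H)}{T^2}\,dT,\qquad 
ds=\frac{\operatorname{Cov}(r,\hat H)}{T^2}\,d\tau+\frac{\operatorname{Var}\hat H}{T^3}\,dT,$$
and from $de=T\,ds+\tau\,dr$. ∎

For $\rho\in C_c^\infty(0,1)$, put $w_x=\rho(x/n)$ and $U^n(\rho)=n^{-1}(\mathcal R[w],\mathcal E[w])$. This differs from $n^{-1}\sum\rho(x/n)(r_x,\mathcal E_x)$ by at most $CY/n$.

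**Lemma 6.3.** *For $\Phi\in C_c^\infty(\mathbb R^2)$ and $t\le t_*$,*
$$\langle\Phi(U^n(\rho))\rangle_t-\langle\Phi(U^n(\rho))\rangle_0\longrightarrow
\int_0^tE_{t'}\Big[\nabla\Phi\Big(\int\rho\,U\Big)\cdot\int\rho''W\Big]\,dt' .$$

*Proof.* Let $\chi=e^{-Y/\Lambda}$ with $\Lambda\ge1$. By convexity,
$$n^2L\chi=-\Lambda^{-1}\chi\,n^2LY+R,\qquad R\ge0 .$$
We have $\langle\chi\rangle_t-\langle\chi\rangle_0\le\langle Y\rangle_0/\Lambda$. So Dynkin's formula, (5.2) and Proposition 5.1 give $\int_0^t\langle R\rangle\le C/\Lambda$. Therefore
$$\int_0^t\langle|n^2L\chi|\rangle\le C/\Lambda .$$

Only bonds with $x/n$ in a compact interval $I\subset(0,1)$ affect $U^n(\rho)$. Put $\mathcal E'_x=1+\mathcal E_{x-1}+\mathcal E_x+\mathcal E_{x+1}$. By (5.1), $\sum_{x/n\in I}\mathcal E'_x\le CnY$. A collision at such a bond changes $U^n(\rho)$ and $Y$ by $O(\mathcal E'_x/n^2)$. In particular, it changes $Y$ by at most $Y/2$ when $n$ is large. Hence
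$$n^2L(\Phi\chi)=\chi\,\nabla\Phi\cdot n^2LU^n(\rho)+\Phi\,n^2L\chi+O\Big(e^{-Y/(2\Lambda)}\,n^{-2}\sum_{x/n\in I}\mathcal E_x'^2\Big).$$

For fixed $\Lambda$, the last term is bounded, and it tends to zero in probability by (6.2). By (4.2) and (4.3),
$$n^2LU^n(\rho)=\frac1n\sum_xn^2\Delta w_x\,(\sigma_x/\gamma,\phi_x).$$
So the first term is bounded too, and it converges in law by (b). Here $Y$ converges jointly to $C_0+\int u(1-u)e\,du$.

Finally, $|\langle\Phi(1-\chi)\rangle|\le C/\Lambda$ at times $0$ and $t$. Apply Dynkin's formula to $\Phi\chi$, and let $n\to\infty$ and then $\Lambda\to\infty$. The last limit uses dominated convergence, since $\mathbb E\int|W|<\infty$. ∎

*Mollification.* Fix $\zeta$ and $G$ as in (c), and let $\eta\in C_c^\infty(\mathcal U)$. Choose $\varpi\in C_c^\infty(0,1)$, with $0\le\varpi\le1$, equal to $1$ near the support of $G$. Put
$$k_\delta(v)=\frac1{\pi\delta\cosh(v/\delta)},\qquad U_\delta=k_\delta*(\varpi U),\qquad W_\delta=k_\delta*(\varpi W).$$
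Use Lemma 6.3 with $\Phi=\eta$ and $\rho=k_\delta(u-\cdot)\varpi$. For $u$ in the support of $G$,
$$\int\rho''W=\partial_u^2W_\delta(u)+O\Big(\delta^{-2}e^{-1/(C\delta)}\int\hat e\Big).$$
Integrate the conclusion of the lemma against $-\zeta'(t)G(u)$. As $\delta\to0$, we obtain
$$-\int\zeta'E_t\!\int G\,\eta(U_\delta)=-\int\zeta E_t\!\int\Big[G'\,\nabla\eta(U_\delta)+G\,\partial_u\big(\nabla\eta(U_\delta)\big)\Big]\cdot\partial_uW_\delta+o(1).\tag{6.3}$$
If $\zeta(0)\ne0$, the left side also contains the initial term $-\zeta(0)\int G\,\eta(k_\delta*(\varpi\bar U(0)))$. This term passes trivially through the limits below.

Almost surely $U,W\in H^1$, so the integrand on the right converges in measure. We show that it is uniformly integrable, using a maximal function truncation in the manner of [AF].

Only points with $U_\delta(u)\in\operatorname{supp}\eta$ contribute. At such points $k_\delta*(\varpi\hat e)\le C$. Since $|k_\delta'|\le k_\delta/\delta$, it follows that
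$$|\partial_uU_\delta|+|\partial_uW_\delta|\le C/\delta .$$
Let $\mathcal M$ be the Hardy–Littlewood maximal function of $\mathcal D1_{[0,1]}$, and fix a small $c_0>0$. By the weak type inequality, the set $\{\mathcal M>c_0\delta^{-2}\}$ has measure at most $C\delta^2\int\mathcal D1_{\{\mathcal D>c_0\delta^{-2}/2\}}$. Its contribution to (6.3) therefore tends to zero, by (a).

If $\mathcal M(u)\le c_0\delta^{-2}$, Lemma 6.2 gives
$$|\log\hat e(v)-\log\hat e(u)|\le C|v-u|\sqrt{\mathcal M(u)}\le\frac{|v-u|}{2\delta}.$$
Thus $\hat e(u)\le C\,k_\delta*(\varpi\hat e)(u)\le C$. Using Lemma 6.2 again, we get
$$|\partial_uU_\delta(u)|^2+|\partial_uW_\delta(u)|^2\le C+\frac C\delta\int_0^1e^{-|u-v|/(2\delta)}\mathcal D(v)\,dv .$$
The right side converges in $L^1(dt\,dQ_t\,du)$, so it is uniformly integrable. Hence (6.3) holds with $U,W$ in place of $U_\delta,W_\delta$, and without the error term.

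*Removal of the cutoff.* Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. Take
$$\eta=N_j(s,\log\hat e),\qquad N_j(s,b)=s\,\chi(s/j)\,\chi(b/j).$$
This function has compact support in $\mathcal U$, by Lemma 6.2. By (2.3) and the same lemma,
$$\nabla\eta\cdot\partial_uW=\kappa\,\partial_sN_j\,\partial_u\log T+O\big(|\partial_bN_j|\sqrt{\mathcal D}\big),$$
$$\partial_u(\nabla\eta)\cdot\partial_uW=-\partial_sN_j\,\mathcal D+O\big((|\partial_bN_j|+|\nabla^2N_j|)\mathcal D\big).$$
As $j\to\infty$, we have $\partial_sN_j\to1$, $\partial_bN_j\to0$ and $\nabla^2N_j\to0$, boundedly and pointwise. Also $|N_j|\le C|s|$, which is integrable by (a). Dominated convergence gives (4.5). This completes the proof of Proposition 4.2. ∎

### 6.4. Proof of Theorem 3.2

Propositions 4.2 and 4.3 give the convergence in probability of $Z_n(Gf)$ along the full sequence. It remains to prove convergence at individual sites, together with uniform integrability.

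Take $x_n$ with $x_n/n\to u$. The reflection $r_x\mapsto r_{n+1-x}$, $p_x\mapsto-p_{n-x}$ exchanges the two ends of the model, so we may assume that $n-x_n\to\infty$. By (4.4), the laws of $\theta_{x_n}\omega$ are tight. Let $m$ be a limit point. By (5.3), it is invariant under every $K_y$.

Let $f$ be a bounded continuous function of finitely many momenta. For $j\le\delta n$, (5.6) gives
$$|\langle\theta_{x_n}f-\theta_{x_n+j}f\rangle_{\rm ss}|\le C\sqrt\delta+o(1).$$
The same holds for shifts to the left, which we use if $u=1$. Average over $j$, use the convergence of the empirical averages, and let $\delta\to0$. This shows that under $m$ the momenta are i.i.d. Gaussians of variance $T_{\rm ss}(u)$. By Schoenberg's theorem, as in Step 1, they are independent of the stretches.

Stationarity and rotation invariance give the remaining hypothesis of Lemma 6.1. Thus $m=\int\nu_{T_{\rm ss}(u),\tau}\,\pi(d\tau)$. Theorem 3.1 gives $\int\tau\,d\pi=\tau_{\rm ss}(u)$. By (4.4) and Fatou's lemma,
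$$\kappa T_{\rm ss}(u)+\frac1{2\gamma}\int\tau^2d\pi=m(\phi_1)\le\Psi_{\rm ss}(u).$$
Hence $\pi=\delta_{\tau_{\rm ss}(u)}$, and equality holds.

For each $y\ge1$, the nonnegative variables $\phi_{x_n+y}$ therefore converge both in law and in mean. They are thus uniformly integrable, and so are the $\mathcal E_{x_n+y}$. This proves the first assertion. In particular $H/n$ converges in probability and in mean, so it is uniformly integrable. This gives the $L^1$ convergence. ∎

## Appendix A. Non-stationary behaviour

We prove Theorem 3.4 by a weak–strong uniqueness argument. It is the relative entropy method of Dafermos [Da], with concentration defects treated as in [BF]. The initial laws are admissible, so we may work along a subsequence given by Proposition 4.2. Bars refer to the classical solution, and $\delta$ denotes the difference from it, as in $\delta U=U-\bar U$. Primes denote derivatives in $u$, except on $\zeta$.

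### A.1. Balance laws in the mean

Pass to a further subsequence along which the measures $n^{-1}\sum_{x=1}^n\langle\mathcal E_x\rangle_t\,\delta_{x/n}\,dt$ and $n^{-1}\sum_{x=1}^n\langle\phi_x\rangle_t\,\delta_{x/n}\,dt$ converge on the closed rectangle. Write their limits as
$$E_te\,du\,dt+\mathfrak m\qquad\text{and}\qquad E_t\Psi\,du\,dt+\tilde{\mathfrak m}.$$
Apply part (b) and Fatou's lemma to the nonnegative functions $\mathcal E_1$, $C\phi_1-\mathcal E_1$ and $C\mathcal E_1-\phi_1$. We get
$$0\le\mathfrak m\le C\tilde{\mathfrak m},\qquad\tilde{\mathfrak m}\le C\mathfrak m .$$
The averages of $r_x$ and $\sigma_x$ are bounded in $L^2$ and have no defect.

Let $G\in C^{1,2}$ vanish at $u=0$, at $u=1$ and at $t=t_*$. Use (4.2) and (4.3) with $w_x=G(t,x/(n+1))$. The terms containing $q_0$ and $q_{n+1}$ vanish in the limit, by (5.3) and (5.7). Subtracting the weak form of (2.2) and using (3.1), we get
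$$\iint E_t\big[\partial_tG\,\delta r+\gamma^{-1}G''\delta\tau\big]=0,\qquad
\iint E_t\big[\partial_tG\,\delta e+G''\delta\Psi\big]+\int\big(\partial_tG\,d\mathfrak m+G''d\tilde{\mathfrak m}\big)=0.\tag{A.1}$$

Put $f=\log(T/\bar T)$, which vanishes at both ends. By (a) and approximation, (4.5) extends to smooth products $G=\zeta(t)\psi(u)$ with $\zeta(t_*)=\psi(0)=\psi(1)=0$. Subtracting the entropy balance of the classical solution gives
$$\iint E_t\big[\partial_tG\,\delta s+G\,\delta\mathcal D+\kappa G''f\big]=0.\tag{A.2}$$

### A.2. Hydrodynamic limit

Let $\beta=1/\bar T$, $l=\log\bar T$ and $\xi=\nabla s(\bar U)=(-\beta\bar\tau,\beta)$. Define
$$h=\xi\cdot\delta U-\delta s,\qquad 
\Xi=\xi\cdot\delta W-\kappa f=\kappa(e^f-1-f)+\frac{\beta(\delta\tau)^2}{2\gamma}\ge0 .$$
The function $h$ is the relative entropy per site of $\nu_{T,\tau}$ with respect to $\nu_{\bar T,\bar\tau}$. It vanishes only at $(\bar T,\bar\tau)$, where its Hessian is nondegenerate. By Lemma 6.2, $h\ge C^{-1}(e+|\log T|)-C$.

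Direct computation, with the inequality $\tau'^2e^{-f}\ge2\tau'\bar\tau'-\bar\tau'^2e^f$, gives
$$\xi'\cdot\delta W=-l'\Xi-\kappa l'f-\frac{\beta\bar\tau'}\gamma\,\delta\tau,\qquad
\delta\mathcal D\ge2\kappa l'f'+\frac{2\beta\bar\tau'}\gamma(\delta\tau)'-\frac{\beta\bar\tau'^2}\gamma(e^f-1).$$

Take $G=\zeta\psi\ge0$. Apply the two identities (A.1) to the two components of $G\xi$, add them, and subtract (A.2). The terms containing $(Gf)'$ and $(G\,\delta\tau)'$ can be integrated by parts. We obtain
$$0\le\int\partial_tG\,d\mathbf h+\int(G''-2l'G')\,d\boldsymbol\Xi+\iint G\,E_t\mathcal Q+C\int G\,d\mathfrak m .\tag{A.3}$$
Here $\mathbf h=E_th\,du\,dt+\beta\mathfrak m$ and $\boldsymbol\Xi=E_t\Xi\,du\,dt+\beta\tilde{\mathfrak m}$ are nonnegative measures, and
$$\mathcal Q=2\kappa l''f+\frac2\gamma(\beta\bar\tau')'\,\delta\tau+\frac{\beta\bar\tau'^2}\gamma(e^f-1)+\xi''\cdot\delta W+\partial_t\xi\cdot\delta U .$$

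We claim that $\mathcal Q$ vanishes to second order at $(T,\tau)=(\bar T,\bar\tau)$. The Hessian of $s$ is symmetric and $\partial_t\bar U=\bar W''$. So, to first order,
$$\partial_t\xi\cdot\delta U\simeq\bar W''\cdot\delta(\nabla s)\simeq-\beta\Big(\kappa\bar T''+\frac{\bar\tau'^2}\gamma\Big)f-\frac{\beta\bar\tau''}\gamma\,\delta\tau,$$
$$\xi''\cdot\delta W\simeq\kappa\bar T\beta''f-\frac{2\beta'\bar\tau'+\beta\bar\tau''}\gamma\,\delta\tau .$$
The coefficients of $\delta\tau$ in $\mathcal Q$ cancel. Those of $f$ add up to $\kappa(2l''+\bar T\beta''-\beta\bar T'')=0$. This proves the claim.

We also have $|\mathcal Q|\le C(1+e+|\log T|)$, and hence $|\mathcal Q|\le Ch$. The last two terms in (A.3) are therefore at most $C_1\int G\,d\mathbf h$, for a constant $C_1$ independent of $G$.

Choose
$$\zeta(t)=(t_*-t)e^{-C_1t},\qquad\psi(u)=\cosh(a/2)-\cosh\big(a(u-\tfrac12)\big),\qquad a=1+2\|l'\|_\infty .$$
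Then $\zeta'+C_1\zeta<0$ and $\psi''-2l'\psi'\le-a$. Inequality (A.3) forces $\boldsymbol\Xi=0$ on $\{t<t_*\}$. Consequently, $Q_t$ is the point mass at $(\bar T(t),\bar\tau(t))$ for a.e. $t$, and both defects vanish on $\{t<t_*\}$.

The limit does not depend on the subsequence. Part (b) gives convergence in probability of $Z_n(Gf)$ for $f$ of quadratic growth. Since $\mathfrak m=0$ on $\{t<t_*\}$, the variable $H/n$ is uniformly integrable over $[0,t]$ for each $t<t_*$. This gives the last assertion of the theorem.

Finally, for every fixed $t<t_*$, Lemma 6.3 gives
$$\langle\Phi(U^n(\rho))\rangle_t\longrightarrow\Phi\Big(\int\rho\,\bar U(0)\Big)+\int_0^t\nabla\Phi\Big(\int\rho\,\bar U\Big)\cdot\int\rho''\bar W\,dt'=\Phi\Big(\int\rho\,\bar U(t)\Big).$$
This is convergence in probability for test functions in $C_c^\infty(0,1)$. The bound $\langle Y\rangle_t\le C$ extends it to $C_c(0,1)$. ∎
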